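\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Algebraic Brauer--Manin obstructions of order 5 and 7 on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
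Corn and Nakahara found a degree 2 K3 surface over $\Q$ on which an algebraic Brauer class of order 3 obstructs the Hasse principle. We give explicit degree 2 K3 surfaces over $\Q$ with an algebraic obstruction of order 5, and an explicit K3 surface over $\Q$ with an algebraic obstruction of order 7. Order 5 occurs on K3 surfaces over every number field, and order 7 over every number field unramified at 7. Among K3 surfaces with a genus one fibration that has a geometric section, 7 is the largest prime that occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. The Hasse principle fails for $X$ when the set $X(\A_k)$ of adelic points is nonempty and $X(k)$ is empty. Manin \cite{manin} attached to each subset $B\subseteq\Br(X)$ a set $X(\A_k)^B$ lying between the two, and Skorobogatov \cite{sko} has conjectured that these sets account for every failure of the Hasse principle on a K3 surface. We say that $X$ has an \emph{obstruction of order $\ell$} if $X(\A_k)\ne\emptyset$ and $X(\A_k)^{\calA}=\emptyset$ for a class $\calA$ of order $\ell$. The obstruction is \emph{algebraic} if $\calA$ lies in $\Br_1(X)=\ker(\Br(X)\to\Br(\Xbar))$, where $\Xbar=X\times_k\kbar$.

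\subsection{Obstructions of odd order}
Classes of odd order never obstruct the Hasse principle on diagonal quartics over $\Q$ \cite{is} or on Kummer surfaces \cite{sz}. Ieronymou and Skorobogatov \cite{is} asked whether they can do so on any K3 surface. Corn and Nakahara \cite{cn} answered this with an algebraic obstruction of order 3 on
\[
w^2=-3x^6+97y^6+97\cdot28\cdot8z^6 .
\]
Berg and V\'arilly-Alvarado \cite{bva} then found a transcendental obstruction of order 3. Gvirtz, Loughran and Nakahara \cite{gln} showed that on the surface above, and on infinitely many others, the 2-primary part of the Brauer group gives no obstruction. For integral points on affine log K3 surfaces, Lyczak \cite{lyczak} has obtained obstructions of order 5. We are not aware of an earlier algebraic obstruction of prime order greater than 3 on a K3 surface.

\subsection{Orders 5 and 7}
Our first result keeps the setting of \cite{cn}: the ground field is $\Q$, the surface is a double plane, and the class is algebraic. Let $\zeta$ be a primitive 25th root of unity, $L$ the quintic subfield of $\Q(\zeta)$, and $\sigma$ the generator of $\Gal(L/\Q)$ induced by $\zeta\mapsto\zeta^2$. Put $\pi=1+\zeta+\zeta^{-1}+\zeta^7+\zeta^{-7}\in L$. For $c\in\Z$ and $i\in\Z/5\Z$, define
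\begin{equation}\label{data}
\begin{gathered}
\lambda_i=x+\sigma^i(\pi)y+\sigma^i(\pi)^3z,\qquad V=-18x^2+45y^2+135cz^2,\qquad Q_i=\lambda_i\lambda_{i+1}+V,\\
n=\prod_i\lambda_i,\qquad T=\sum_i\lambda_i\lambda_{i+1}\lambda_{i+2},\qquad U=2n+TV-\tfrac53\,yV^2 .
\end{gathered}
\end{equation}

\begin{theorem}[Theorem \ref{five}]\label{introfive}
For every integer $c\equiv1\pmod5$, the equation
\[
w^2=\frac{U^2-4Q_0Q_1Q_2Q_3Q_4}{V^2}
\]
defines a K3 surface over $\Q$ that is a double cover of $\PP^2$ branched over a smooth sextic. It has an algebraic obstruction of order $5$, given by
\[
\calA=\left(L/\Q,\ \frac{U+Vw}{2n}\right).
\]
\end{theorem}

To reach order 7 we twist an elliptic K3 surface by translation by a torsion section.

\begin{theorem}[Theorem \ref{seven}]
Let $J/\Q$ be the elliptic K3 surface
\[
y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2,
\]
on which $\Z/7\Z$ acts through translation by $(0,0)$. Let $X$ be the twist of $J$ by a character of order $7$ and conductor $631$, and let $M/\Q$ be the corresponding cyclic field. Then $(M/\Q,t)$ gives an algebraic obstruction of order $7$ on $X$. The classes in $\Br(X)$ of order prime to $7$ give no obstruction.
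\end{theorem}

The same construction works over other fields, and within its natural class of surfaces no larger prime is possible. Call a K3 surface over $k$ \emph{geometrically Jacobian} if it has a genus one fibration $X\to\PP^1_k$, defined over $k$, that admits a section over $\kbar$.

\begin{theorem}[Theorems \ref{fields} and \ref{bound}]
Let $k$ be a number field and $\ell\geq5$ a prime. If $\ell=7$, assume that $7$ is unramified in $k$. There is a geometrically Jacobian K3 surface over $k$ with an algebraic obstruction of order $\ell$ if and only if $\ell\in\{5,7\}$. In these two cases there are infinitely many such surfaces on which the classes of order prime to $\ell$ give no obstruction.
\end{theorem}

\begin{remark}
One would like the list of primes for all K3 surfaces. Primes $\ell\ge23$ are excluded by the rank of $\Pic\Xbar$ (Remark \ref{rest}), so the undecided ones for algebraic obstructions are $11$, $13$, $17$ and $19$. We also do not know whether order 7 occurs in degree 2 over $\Q$, and we have not computed the full Brauer group in Theorem \ref{introfive}.
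\end{remark}

The algebra in Theorem \ref{introfive} is modeled on the cubic algebra of \cite{cn}. Five conjugate lines and the field of conductor 25 are also used in \cite{lyczak}. The fibers of our twisted surfaces are the torsors that arise in Fisher's 5- and 7-descents \cite{fisher}, and our local analysis of them is of the kind carried out there. Every assertion that certain classes give no obstruction rests on a theorem of Nakahara \cite{nak}.

\section{Geometry}

\subsection{The double planes}\label{planes}
We keep the notation \eqref{data}. The minimal polynomial of $\pi$ is
\[
\varphi(\xi)=\xi^5-5\xi^4+25\xi^2-25\xi+5 .
\]
The field $L$ is totally real and ramified only at 5. The prime 3 is inert, being a primitive root modulo 25.

Let $e_j$ be the $j$th elementary symmetric function of the five products $\lambda_i\lambda_{i+1}$, so that $e_5=n^2$ and $e_4=nT$. Set
\[
m=-\tfrac53y,\qquad g=T+mV,\qquad h=e_3+e_2V+e_1V^2+V^3,\qquad f=g^2+4mn-4h .
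\]
The forms $n$, $g$, $h$ and $U=2n+gV$ have coefficients in $\Z$. Since $\prod Q_i=n^2+nTV+hV^2$, we have
\begin{equation}\label{identity}
U^2-4\prod_iQ_i=V^2f .
\end{equation}
The surface of Theorem \ref{introfive} is therefore $X_c\colon w^2=f(x,y,z)$ in $\PP[1,1,1,3]$, with $f$ a sextic form over $\Q$.

\begin{lemma}\label{inert}
Let $q$ be inert in $L$ and let $(x,y,z)\in\F_q^3$ be nonzero. Then $\lambda_0(x,y,z)\in\F_{q^5}$ is nonzero, and it lies in $\F_q$ only if $y=z=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\pi$ has degree 5 over $\F_q$. Otherwise $\varphi\equiv(\xi-a)^5$ for some $a\in\F_q$. As $q\neq5$, the coefficient of $\xi^4$ gives $a=1$. The next two coefficients give $q\mid10$ and $q\mid35$, which is impossible.
\end{proof}

\begin{theorem}\label{smooth}
For every $c\in\Z$ the sextic $f=0$ is smooth. Hence $X_c$ is a K3 surface of degree $2$.
\end{theorem}

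\begin{proof}
We work over $\overline{\Q}_3$, with valuation normalized by $v(3)=1$. The integral form
\[
\Phi=3f=-20yn+3(g^2-4h)
\]
reduces to $y\lambda_0\cdots\lambda_4$. We first show that these six lines are in general position modulo 3.

Let $\lambda$ be the reduction of one of the $\lambda_i$, and let $\rho$ generate $\Gal(L/\Q)$. If the span of $\lambda$ and $\rho\lambda$ contained $\rho^2\lambda$, or a nonzero form over $\F_3$, it would be $\rho$-stable. Its members would then have a common zero in $\PP^2(\F_3)$, contrary to Lemma \ref{inert}. Any three elements of $\Z/5\Z$ form an arithmetic progression. So the reduced lines $\lambda_i=0$ are distinct, and the intersection of two of them lies neither on a third nor on any $\F_3$-rational line.

The reduction of $\Phi$ thus has exactly 15 singular points, all ordinary nodes. Each lifts to the point $A$ where the corresponding two lines meet in characteristic zero. In an affine chart in which $A$ is integral, we claim that
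\begin{equation}\label{hensel}
v(\Phi(A))<2v(\nabla\Phi(A)).
\end{equation}
This proves the theorem. Indeed, a singular point would have the form $A+\epsilon$ with $v(\epsilon)>0$. The Hessian at $A$ has unit determinant, so $\nabla\Phi(A+\epsilon)=0$ forces $v(\epsilon)=v(\nabla\Phi(A))$. Then $v(\Phi(A+\epsilon)-\Phi(A))\ge2v(\nabla\Phi(A))$, and \eqref{hensel} gives $\Phi(A+\epsilon)\ne0$.

The form $yn$ vanishes to order two at $A$, so in \eqref{hensel} we may replace $\Phi$ by $3(g^2-4h)$. Up to conjugacy there are the following cases.

Case 1: $A$ is given by $\lambda_0=\lambda_1=0$ or by $\lambda_0=y=0$. Since $9\mid V$, modulo $(3,\lambda_0)$ we have $g\equiv\lambda_2\lambda_3(\lambda_1+\lambda_4)$ and $h\equiv\lambda_1\lambda_2^2\lambda_3^2\lambda_4$. Hence
\[
g^2-4h\equiv\lambda_2^2\lambda_3^2(\lambda_1-\lambda_4)^2 .
\]
This is a unit at the first point by general position. At the second point $z$ is a unit and $\lambda_1-\lambda_4\equiv(\sigma\pi-\sigma^4\pi)^3z$, so it is again a unit. Thus $v(\Phi(A))=1$ and $v(\nabla\Phi(A))\ge1$.

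Case 2: $A$ is given by $\lambda_0=\lambda_2=0$. Here $T(A)=0$, so $g(A)=-15y\cdot V/9$. Modulo 3, the form $y\cdot V/9$ is the product $y(x-y)(x+y)$ of rational linear forms. Therefore $v(g(A))=1$. Four of the products $\lambda_i\lambda_{i+1}$ lie in the ideal $(\lambda_0,\lambda_2)$, so $h\in(\lambda_0,\lambda_2,9)^2$. It follows that $v(\Phi(A))=3$ and $v(\nabla\Phi(A))\ge2$.
\end{proof}

\subsection{The elliptic surfaces}\label{elliptic}
Let $k$ be a number field and $\ell\in\{5,7\}$. The point $P=(0,0)$ has order $\ell$ on
\[
E_t\colon\quad y^2+(1-\alpha)xy-\beta y=x^3-\beta x^2
\]
for the following choices of coefficients, where $\Delta$ is the discriminant \cite{kubert}:
\begin{align*}
\ell=5\colon&\quad \alpha=\beta=u=a(t+t^{-1}),&\Delta&=u^5(u^2-11u-1);\\
\ell=7\colon&\quad \alpha=t^2-t,\ \ \beta=t^3-t^2,&\Delta&=t^7(t-1)^7(t^3-8t^2+5t+1).
\end{align*}
Here $a\in k^\times$ is a constant such that $\pm2a$ are not roots of $u^2-11u-1$. Put
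\[
D(t)=t^2(u^2-11u-1)\ \text{ if }\ell=5,\qquad D(t)=t^3-8t^2+5t+1\ \text{ if }\ell=7 .
\]
This is a separable polynomial of degree 4 or 3. Let $\Sigma$ be its set of roots.

\begin{lemma}\label{reduction}
Let $K\supseteq k$ be a field with a discrete valuation $v$, and assume $v(a)=0$ if $\ell=5$. For $t\in K^\times$ with $\Delta\ne0$, one of the following holds:
\begin{enumerate}[(i)]
\item $E_t$ has split multiplicative reduction and $P$ is not on the identity component;
\item $v(t)=0$ and $E_t$ has good reduction;
\item $v(t)=0$ and $v(D(t))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(\alpha)>0$, the equation reduces to $y^2+xy=x^3$. If $v(\alpha)<0$, it reduces to $y^2-xy=x^3$ after replacing $(x,y)$ by $(\alpha^2x,\alpha^3y)$. Either way $P$ reduces to the node, and (i) holds. If $v(\alpha)=0$, then $t$ and $\beta$ are units and $v(\Delta)=v(D(t))$.
\end{proof}

Let $J\to\PP^1_k$ be the minimal elliptic surface with generic fiber $E_t$. It has a fiber of type $I_1$ above each point of $\Sigma$. The calculation just made shows that its other singular fibers have type $I_\ell$, and that $P$ meets each of them away from the identity component. There are four of these if $\ell=5$ and three if $\ell=7$, including the fibers above $0$ and $\infty$. The Euler number is 24 in both cases, so $J$ is a K3 surface.

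Translation by $P$ defines an action of $\Z/\ell\Z$ on $J$ over $\PP^1_k$. For a nonzero character $\chi\colon\Gal(\kbar/k)\to\Z/\ell\Z$, let $J^\chi\to\PP^1_k$ be the corresponding twist. It is a geometrically Jacobian K3 surface. Its smooth fiber above $t$ is the torsor under $E_t$ with cocycle $\rho\mapsto\chi(\rho)P$. The orbit of the zero section descends to a multisection of degree $\ell$.

\section{Arithmetic}

\subsection{Algebraic Brauer--Manin obstructions}
We use two known results. The first is the usual criterion for a cyclic algebra to be unramified; see \cite[Lemma 3.1]{cn}.

\begin{lemma}\label{cyclic}
Let $X/k$ be a smooth projective variety, $M/k$ a cyclic extension and $r\in k(X)^\times$. If the divisor of $r$ is the norm of a divisor on $X_M$, then $(M/k,r)\in\Br_1(X)$.
\end{lemma}

At a point of $X(k_v)$ where $r$ is regular and nonzero, the invariant of this class vanishes exactly when the value of $r$ is a local norm from $M$. The invariant is locally constant on $X(k_v)$, so it suffices to compute it on a dense Zariski open subset. We do so without further comment.

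\begin{theorem}[Nakahara {\cite[Theorem 1.4]{nak}}]\label{nakahara}
Let $X\to\PP^1_k$ be a genus one fibration of a smooth projective surface over a number field, and let $d$ be the index of its generic fiber. Write $\Br(X)[d^\perp]$ for the group of classes of order prime to $d$. If $B\subseteq\Br(X)$ is a subgroup with $X(\A_k)^B\ne\emptyset$, then $X(\A_k)^{B+\Br(X)[d^\perp]}\ne\emptyset$.
\end{theorem}

\subsection{The explicit cyclic algebras}
On $X_c$ put $\tau=(U+Vw)/2$ and $\tau'=(U-Vw)/2$. By \eqref{identity},
\begin{equation}\label{roots}
\tau+\tau'=U,\qquad\tau\tau'=N_{L/\Q}(Q_0).
\end{equation}

\begin{lemma}
The algebra $\calA=(L/\Q,\tau/n)$ lies in $\Br_1(X_c)$.
\end{lemma}

\begin{proof}
A prime divisor $Z$ of $X_c$ either splits into five conjugates over $L$, and is then a norm, or stays irreducible. Suppose that $Z$ occurs in the divisor of $\tau/n$ and stays irreducible. Its image $C\subset\PP^2$ is defined over $\Q$ and irreducible over $L$. By \eqref{roots}, some $\lambda_i$ or some $Q_i$ vanishes on $C$. In the latter case all the $Q_i$ do, and so does $Q_0-Q_1=\lambda_1(\lambda_0-\lambda_2)$.

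Thus $C$ is a line over $\Q$ on which some $\lambda_i$ or $\lambda_0-\lambda_2$ vanishes. But $1,\pi,\pi^3$ are linearly independent over $\Q$, so $\lambda_i$ has no zero in $\PP^2(\Q)$ and $\lambda_0-\lambda_2$ has only $(1:0:0)$. This contradiction shows that Lemma \ref{cyclic} applies.
\end{proof}

\begin{lemma}
Let $M/k$ be the cyclic extension cut out by $\chi$. Then $\calB=(M/k,t)$ lies in $\Br_1(J^\chi)$.
\end{lemma}

\begin{proof}
Translation by $P$ permutes the $\ell$ components of the fiber of $J$ above $0$ cyclically, and each component is defined over $k$. The fiber of $J^\chi$ above $0$ is therefore the norm from $M$ of one of its components. The same holds above $\infty$, and we apply Lemma \ref{cyclic}.
\end{proof}

\section{Explicit counterexamples of degree 2}

\begin{theorem}\label{five}
If $c\equiv1\pmod5$, then $X_c(\A_\Q)\ne\emptyset$ and $X_c(\A_\Q)^{\calA}=\emptyset$.
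\end{theorem}

\emph{Proof.} Write $X=X_c$. The theorem follows from three assertions:
\begin{enumerate}[(a)]
\item $X(\Q_v)\neq\emptyset$ for every place $v\ne5$;
\item $\inv_v\calA$ is zero on $X(\Q_v)$ for every place $v\neq5$;
\item $X(\Q_5)\ne\emptyset$, and $\inv_5\calA$ is nowhere zero on it.
\end{enumerate}

\subsection{Proof of (a)}
All the points we need lie above the line $z=0$, where $f$ does not depend on $c$. For $y=1$ and $z=0$, expansion gives
\begin{gather*}
n=x^5+5x^4-25x^2-25x-5,\qquad T=5x^3+15x^2,\qquad e_1=5x^2+10x,\\
e_2=10x^4+40x^3+25x^2-25x-25,\\
e_3=10x^6+60x^5+75x^4-100x^3-225x^2-175x-50.
\end{gather*}
Hence $F(x)=3f(x,1,0)$ equals
\[
52659x^6-29630x^5-422605x^4+166350x^3+1154750x^2-226900x-1062425 .
\]

The value $f(1,0,0)=17553$ is positive and congruent to 1 modulo 8. It is a nonzero square modulo $7$, $13$, $17$, $19$, $23$ and $31$. We also have $f(2,1,0)\equiv4^2\pmod{11}$ and $f(0,1,0)\equiv4^2\pmod{29}$. Modulo 3, the binary form $3f(x,y,0)$ has a simple zero at $(1:0)$, which lifts to a point of $X(\Q_3)$ with $w=0$. This settles the real place and the primes $q<37$ other than 5.

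Let $q\ge37$. If $a_0x^6+a_1x^5+\dots+a_6$ is a constant times a square, then comparing coefficients shows that
\[
R(a_0,\dots,a_4)=64a_0^3a_4-32a_0^2a_1a_3-(4a_0a_2-a_1^2)(4a_0a_2-5a_1^2)
\]
vanishes. By symmetry so does $R(a_6,a_5,a_4,a_3,a_2)$. For $F$ these two numbers are
\[
2^8\cdot5^2\cdot442561862478028969\qquad\text{and}\qquad2^9\cdot5^7\cdot204671784362628581,
\]
with greatest common divisor $2^8\cdot5^2$. So $F$ is not a constant times a square modulo $q$. By Weil's bound for character sums, $F(x)/3$ is a nonzero square for at least $(q-6-5\sqrt q)/2>0$ values $x\in\F_q$. Hensel's lemma gives a point of $X(\Q_q)$.

\subsection{Proof of (b)}
There is nothing to prove at places that split in $L$, which include the real place. Let $q$ be inert, and take a point of $X(\Q_q)$ with $(x,y,z)\in\Z_q^3$ primitive and $\tau\tau'\ne0$. By Lemma \ref{inert}, $n$ is a unit. We must show that $5\mid\ord_q\tau$.

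If $Q_0$ is a unit, then so is $\tau$, by \eqref{roots}. Otherwise $\lambda_0\lambda_1\equiv-V$ lies in $\F_q$. Applying $\sigma$ gives $\lambda_0\equiv\lambda_2$, so $\lambda_0$ reduces into $\F_q$, and $y\equiv z\equiv0$ by Lemma \ref{inert}. Then $Q_0\equiv-17x^2$ and $U\equiv-88x^5$. Hence $q=17$ and $U$ is a unit. By \eqref{roots}, one of $\tau,\tau'$ is a unit and the other has valuation $5\ord_qQ_0$.

\subsection{Proof of (c)}
Let $v$ be the valuation on $L_5=\Q_5(\pi)$ with $v(\pi)=1$ and $v(5)=5$. The polynomial $\varphi$ is Eisenstein and $v(\varphi'(\pi))=8$, so the different is $(\pi^8)$. Therefore \cite[V, \S3, Lemma 4]{serre}
\begin{equation}\label{trace}
\ord_5\Tr(b)\ge\left\lfloor\frac{v(b)+8}{5}\right\rfloor\qquad(b\in L_5^\times).
\end{equation}
For a primitive triple $(x,y,z)\in\Z_5^3$ put
\[
\gamma=\frac V{\lambda_0\lambda_1}\in L_5,\qquad\mu=\frac{mV^2}n,\qquad\delta=\frac{V^2f}{n^2}.
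\]
We will see that $V\ne0$, so the triple lifts to $X(\Q_5)$ exactly when $\delta$ is a square. Let $\varepsilon_j$ be the $j$th elementary symmetric function of the conjugates of $\gamma$. Then $U/n=2+\varepsilon_1+\mu$, and \eqref{identity} becomes
\begin{equation}\label{delta}
\delta=4\mu+(\varepsilon_1+\mu)^2-4(\varepsilon_2+\varepsilon_3+\varepsilon_4+\varepsilon_5).
\end{equation}
For $1\le j\le4$, the number $\varepsilon_j$ is a sum of traces of elements of valuation $jv(\gamma)$, so \eqref{trace} bounds its valuation. Also $\ord_5\varepsilon_5=v(\gamma)$ and $\ord_5n=v(\lambda_0)$.

Case 1: $x$ is a unit. Then $\gamma\equiv-18\equiv2\pmod\pi$. So $\varepsilon_5\equiv2\pmod5$, while $\mu,\varepsilon_1,\dots,\varepsilon_4$ are divisible by 5. Hence $\delta\equiv2\pmod5$, which is not a square.

Case 2: $5\mid x$ and $5\mid y$. Then $v(\lambda_0)=3$ and $\ord_5V=1$, so $v(\gamma)=-1$. The numbers $\mu,\varepsilon_1,\dots,\varepsilon_4$ are integral. Hence $\ord_5\delta=-1$, and again $\delta$ is not a square.

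Case 3: $5\mid x$ and $y$ is a unit. Scale so that $y=1$. We have $V\equiv45(1+3z^2)\pmod{25}$, and $1+3z^2$ has no zero modulo 5. So $\ord_5V=1$. As the ramification is wild, $\lambda_i\equiv\pi\pmod{\pi^2}$ for all $i$. This gives
\[
v(\gamma)=3,\qquad\gamma^2\equiv V^2\pi^{-4}\pmod{\pi^7},\qquad n\equiv N_{L/\Q}(\pi)=-5\pmod{25}.
\]
It follows that $25\mid\varepsilon_1$, that $125$ divides $\varepsilon_3,\varepsilon_4,\varepsilon_5$, and that $\mu\equiv2V^2\pmod{125}$.

The element $\pi^{-1}$ is a root of $\xi^5-5\xi^4+5\xi^3-\xi+\frac15$, so Newton's identities give $\Tr(\pi^{-4})=179$. By \eqref{trace}, $\Tr(\gamma^2)\equiv-V^2\pmod{125}$. Since $-4\varepsilon_2=2\Tr(\gamma^2)-2\varepsilon_1^2$, equation \eqref{delta} yields
\[
\delta\equiv8V^2-2V^2\equiv V^2\pmod{125}.
\]
Thus $f/n^2\equiv1\pmod5$. Every such triple lifts to $X(\Q_5)$, with $w/n\equiv\pm1\pmod5$. At either lift,
\[
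\frac\tau n=1+\frac{\varepsilon_1+\mu}2+\frac{Vw}{2n}\equiv1\pm\frac V2\pmod{25}.
\]
A unit of $\Z_5$ is a norm from $L_5$ if and only if its fourth power is 1 modulo 25. As $\ord_5V=1$, the unit $\tau/n$ is not a norm. This proves (c) and the theorem. \hfill$\Box$

\section{Obstructions on twisted elliptic surfaces}

In this section $X=J^\chi$ is as in \S\ref{elliptic}, and $\calB=(M/k,t)$.

\subsection{Invariant computations}
Write $\chi_v$ for the restriction of $\chi$ to a decomposition group at $v$.

\begin{lemma}\label{local}
Let $v$ be a place of $k$. In parts \textup{(2)} and \textup{(3)}, assume that $v$ is finite, and that $v(a)=0$ if $\ell=5$.
\begin{enumerate}
\item If $\chi_v=0$, then $X(k_v)\ne\emptyset$ and $\inv_v\calB=0$ on $X(k_v)$.
\item If $\chi_v$ is nonzero and unramified, then $\inv_v\calB=0$ on $X(k_v)$. This set is nonempty if $E_t$ has good reduction for some $t\in k_v$.
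\item Suppose that $\chi_v$ is ramified, $v\nmid\ell$, and $D$ splits over $k_v$. If no root of $D$ is an $\ell$th power modulo $v$, then $X(k_v)\ne\emptyset$ and $\inv_v\calB$ is nowhere zero on it.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $X_{k_v}\simeq J_{k_v}$, and the algebra splits. Suppose now that $\chi_v\ne0$. A smooth fiber $X_t$ has a $k_v$-point if and only if there is $P'\in E_t(\kbar_v)$ with
\begin{equation}\label{cocycle}
\rho P'-P'=\chi_v(\rho)P\qquad\text{for all }\rho\in\Gal(\kbar_v/k_v).
\end{equation}
In case (i) of Lemma \ref{reduction}, write $E_t(\kbar_v)=\kbar_v^\times/q^\Z$, with $q$ the Tate parameter. The valuation gives a Galois-invariant homomorphism $E_t(\kbar_v)\to\Q/v(q)\Z$ that is injective on $\langle P\rangle$. So \eqref{cocycle} has no solution. Consequently $t$ is a unit whenever $X_t(k_v)\ne\emptyset$.

If $\chi_v$ is unramified, units are norms and the invariant is zero. An unramified torsor under an elliptic curve with good reduction is trivial, by Lang's theorem and Hensel's lemma. This proves (2).

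For (3), take $\rho$ in the inertia group with $\chi_v(\rho)\ne0$. If $E_t$ has good reduction, the left side of \eqref{cocycle} reduces to zero. The right side does not, because $v\nmid\ell$. Hence $X_t(k_v)\neq\emptyset$ only in case (iii) of Lemma \ref{reduction}. The leading and constant coefficients of $D$ are units, so $t$ is then congruent to a root of $D$. Such a unit is not an $\ell$th power modulo $v$, and so is not a norm from a totally ramified extension of degree $\ell$. Finally, the fiber above a root of $D$ has a unique singular point, which belongs to $X(k_v)$.
\end{proof}

\subsection{The counterexample of order 7}

\begin{theorem}\label{seven}
Let $k=\Q$ and $\ell=7$, and let $\chi$ have conductor $631$. Then $X(\A_\Q)^{\calB}=\emptyset$ and $X(\A_\Q)^{\Br(X)[7^\perp]}\ne\emptyset$.
\end{theorem}

\begin{proof}
The number $631=7\cdot90+1$ is prime and $2^{45}\equiv1\pmod{631}$. So $\chi$ is trivial at 2, as well as at the real place. The curves $E_2$ and $E_3$ have discriminants $-2^7\cdot13$ and $-2^7\cdot3^7\cdot29$, so at each odd prime one of them has good reduction. By Lemma \ref{local}, at every place other than 631 there are local points and the invariant is zero.

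Modulo 631 we have $D(t)\equiv(t-56)(t-170)(t-413)$ and
\begin{equation}\label{powers}
56^{90}\equiv21,\qquad170^{90}\equiv441,\qquad413^{90}\equiv133 .
\end{equation}
Thus $D$ splits over $\Q_{631}$, and none of its roots is a seventh power modulo 631. Lemma \ref{local}(3) now gives $X(\A_\Q)\neq\emptyset$ and $X(\A_\Q)^\calB=\emptyset$. The index of the generic fiber divides 7, so the last assertion is Theorem \ref{nakahara} with $B=0$.
\end{proof}

\subsection{Other number fields}

\begin{theorem}\label{fields}
Let $k$ be a number field and $\ell\in\{5,7\}$. If $\ell=7$, assume that $7$ is unramified in $k$. There are infinitely many pairwise nonisomorphic surfaces $X=J^\chi$ over $k$ with
\[
X(\A_k)^\calB=\emptyset\qquad\text{and}\qquad X(\A_k)^{\Br(X)[\ell^\perp]}\ne\emptyset .
\]
\end{theorem}

\begin{proof}
Let $N=k(\mu_\ell,\Sigma)$. We first arrange that
\begin{equation}\label{kummer}
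\text{each }s\in\Sigma\text{ has a conjugate }s'\text{ over }k\text{ with }s/s'\notin N^{\times\ell}.
\end{equation}

Suppose $\ell=5$, and let $u_1,u_2\in k(\sqrt5)$ be the roots of $u^2-11u-1$. Take distinct primes $\mathfrak q_0,\mathfrak q_1,\mathfrak q_2$ of $k$, not dividing 10, with embeddings of $k(\sqrt5)$ in their completions. By weak approximation, choose $a\in k$ such that $a$ is a uniformizer at $\mathfrak q_0$ and $2a-u_i$ is a uniformizer at $\mathfrak q_i$ for $i=1,2$. Then $u_i^2-4a^2$ is not a square in $k(\sqrt5)$. Each $s\in\Sigma$ satisfies $s+s^{-1}=u_i/a$ for some $i$, so $s'=s^{-1}$ is a conjugate of $s$. At a prime of $N$ above $\mathfrak q_0$, with ramification index $e$, the element $s$ has valuation $\pm e$. Since $N/k$ is Galois of degree a power of 2, the element $s/s'=s^2$ is not a fifth power.

Suppose $\ell=7$. The cubic $D$ is irreducible over $\Q$ with discriminant $7^4$, so its roots are units of $\Q(\mu_7)$. As 7 is unramified in $k$, they remain conjugate over $k$, and $N/\Q(\mu_7)$ is unramified above 7. Let $s\ne s'$ be two of them. By \eqref{powers}, $s/s'$ is not a seventh power in $\Q(\mu_7)$. Its seventh root therefore generates a cyclic extension of degree 7, unramified outside 7. This extension must ramify above 7, because $\Q(\mu_7)$ has class number one. So it is not contained in $N$, which proves \eqref{kummer}.

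We now construct $\chi$. Fix a smooth fiber $E_{t_0}$ with $t_0\in k$. Let $S$ be a finite set of places containing the archimedean places, those above $\ell$, the bad places of $E_{t_0}$ and, if $\ell=5$, those where $a$ is not a unit. Enlarge $S$ so that the ring $\calO_S$ of $S$-integers is principal.

Let $W$ be the finite subgroup of $N^\times/N^{\times\ell}$ generated by $\calO_S^\times$ and $\Sigma$. By \eqref{kummer}, no $s\in\Sigma$ lies in the image of $\calO_S^\times$. A finite $\F_\ell$-vector space is not a union of four or fewer proper subspaces. Hence some homomorphism $W\to\mu_\ell$ is trivial on $\calO_S^\times$ and nontrivial on every $s\in\Sigma$. By Kummer theory and Chebotarev's theorem, it is the power residue symbol at infinitely many degree one primes of $N$. So there are infinitely many primes $\pp\notin S$ of $k$, split completely in $N$, modulo which every $S$-unit is an $\ell$th power and no root of $D$ is.

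For such a prime, the quotient of the id\`ele class group of $k$ by the image of
\[
\prod_{v\in S}k_v^\times\times(1+\pp\calO_\pp)\times\prod_{v\notin S,\ v\ne\pp}\calO_v^\times
\]
is $(\calO_S/\pp)^\times/\calO_S^\times$, which has a character of order $\ell$. Class field theory turns this into a character $\chi$ that is trivial at every place of $S$ and ramified exactly at $\pp$. By Lemma \ref{local}, $X=J^\chi$ has points everywhere locally, and $\inv_v\calB$ is zero for $v\ne\pp$ and nowhere zero for $v=\pp$. Theorem \ref{nakahara} again handles the classes of order prime to $\ell$.

Inertia at $\pp$ permutes the components of the fiber above 0 nontrivially, so $\Pic\Xbar$ is ramified at $\pp$. For a given surface this happens at only finitely many primes. Varying $\pp$ therefore gives infinitely many isomorphism classes.
\end{proof}

\section{Larger primes}

\begin{theorem}\label{bound}
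Let $X$ be a geometrically Jacobian K3 surface over a number field $k$, and let $B'$ be the group of classes in $\Br_1(X)$ of order prime to $2\cdot3\cdot5\cdot7$. If $B\subseteq\Br(X)$ is a subgroup with $X(\A_k)^B\ne\emptyset$, then $X(\A_k)^{B+B'}\ne\emptyset$.
\end{theorem}

\begin{proof}
Put $\Lambda=\Pic\Xbar$, and let $G$ be the finite group through which Galois acts faithfully on $\Lambda$. Since $X(\A_k)\ne\emptyset$, the Hochschild--Serre spectral sequence gives $\Pic X=\Lambda^G$ and $\Br_1(X)/\Br(k)\simeq H^1(G,\Lambda)$. Intersection with a fiber is a homomorphism $\deg\colon\Lambda\to\Z$. It is surjective, because there is a section over $\kbar$, and $\deg(\Lambda^G)=d\Z$, where $d$ is the index of the generic fiber. By Theorem \ref{nakahara}, it suffices to show that $H^1(G,\Lambda)$ has no $\ell$-torsion for any prime $\ell\ge11$ dividing $d$. We show that $H^1(H,\Lambda)=0$ for a Sylow $\ell$-subgroup $H\subseteq G$.

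Summing an element of $\Lambda^H$ over $G/H$ multiplies its degree by an integer prime to $\ell$. Hence $\deg(\Lambda^H)\subseteq\ell\Z$, and in particular $H\ne1$. The rank of $\Lambda$ is at most 20, and $H$ fixes both the fiber and an ample class. So $H$ acts faithfully on a rational vector space of dimension at most $18<2(\ell-1)$. By Minkowski's bound, $H=\langle\rho\rangle$ has order $\ell$. Moreover, the kernel $\Lambda'$ of $1+\rho+\dots+\rho^{\ell-1}$ on $\Lambda$ is a torsion-free $\Z[\mu_\ell]$-module of rank one.

Let $\Lambda_0=\ker(\deg)$. It contains $\Lambda'$, so $H^1(H,\Lambda_0)$ is a quotient of $\Lambda'/(1-\rho)\Lambda'\simeq\Z/\ell\Z$. Consider the exact sequence
\[
\Lambda^H\xrightarrow{\deg}\Z\longrightarrow H^1(H,\Lambda_0)\longrightarrow H^1(H,\Lambda)\longrightarrow H^1(H,\Z)=0 .
\]
The first map is not surjective, so the second is nonzero and hence surjective. Therefore $H^1(H,\Lambda)=0$.
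\end{proof}

\begin{remark}\label{rest}
On an arbitrary K3 surface, $G$ fixes an ample class and acts faithfully on its orthogonal complement, which has rank at most 19. So $H^1(G,\Lambda)$ has no $\ell$-torsion for $\ell\ge23$. For $11\le\ell\le19$, the proof above uses the fibration in an essential way.
\end{remark}

\end{document}
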